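\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\bV}{\mathbf V}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
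\newcommand{\vf}{\varphi}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Perfect mappings do not preserve $\delta\theta$-refinability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A topological space is $\delta\theta$-refinable (or submeta-Lindel\"of) if each of its open covers has a sequence of open refinements such that every point has countable order in at least one of them. With `finite' in place of `countable' one obtains the submetacompact spaces, which are preserved by closed mappings by a theorem of Junnila.

We prove in ZFC that $\delta\theta$-refinability is not preserved by perfect mappings. In fact, there is a closed finite-to-one mapping of a zero-dimensional $\delta\theta$-refinable space onto a zero-dimensional space which is not $\delta\theta$-refinable.

In contrast, the property is preserved by closed mappings whose fibers have bounded finite size, and by locally finite unions of closed subspaces.
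\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A topological space $X$ is called {\em $\delta\theta$-refinable}, or {\em submeta-Lindel\"of}, if for every open cover $\cU$ of $X$ there are open covers $\cV_0,\cV_1,\ldots$ refining $\cU$ such that
\[ (\forall x\in X)\ (\exists n\in\omega)\quad |\{V\in\cV_n: x\in V\}|\le\omega. \]
These spaces were introduced by Aull \cite{Au}. They include the meta-Lindel\"of spaces, for which a single refinement suffices. They also include the submetacompact (or $\theta$-refinable) spaces of Worrell and Wicke \cite{WW}, for which the displayed family is required to be finite.

One of the basic questions about a covering property is whether it passes to closed images, or at least to perfect ones. Closed mappings preserve paracompactness (Michael \cite{Mi2}), metacompactness (Worrell \cite{Wo}), subparacompactness (Burke \cite{Bu1}) and submetacompactness (Junnila \cite{Ju}). There are also positive results for properties defined by countable order. Perfect mappings preserve the meta-Lindel\"of property of locally compact spaces (Gruenhage \cite{Gr}). The result closest to our subject is Burke's theorem \cite{Bu4} that perfect mappings preserve weak $\delta\theta$-refinability, the variant of the above definition in which the families $\cV_n$ need not be covers and each point has positive countable order in one of them.

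These theorems leave the following question unanswered; see Burke's surveys \cite{Bu2} and \cite{Bu3} for the background. As far as we know, no solution has been published for either class of mappings.

\begin{prob}\label{problem}
Is $\delta\theta$-refinability preserved by closed mappings? Is it preserved by perfect mappings?
\end{prob}

The paper contains the following results.

\begin{enumerate}[(A)]
\item Both parts of Problem \ref{problem} have a negative answer in ZFC, even for closed finite-to-one mappings between zero-dimensional Hausdorff spaces (Theorem \ref{main}).
\item The sizes of the fibers in such an example cannot have a finite bound, and its domain cannot be meta-Lindel\"of (Proposition \ref{bounded}).
\item A locally finite union of closed $\delta\theta$-refinable subspaces is $\delta\theta$-refinable (Theorem \ref{sum}). Sum theorems of this kind are usually deduced from invariance under closed finite-to-one mappings, which by (A) is not available here.
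\end{enumerate}

The positive results explain the shape of the example. To push an open cover through a mapping with fibers of size at most $k$, one applies the covering property of the domain $k$ times in succession. In a $\delta\theta$-refinable space each application offers countably many options. Finitely many applications therefore produce countably many refinements, while infinitely many need not. In section \ref{systems} we construct, for each $j$, a space with a cofinal collection of covers, no $j$ of which are enough. In section \ref{example} we join these spaces by a common set of isolated points.

The isolated points are attached in the manner of Bing's Example G \cite{Bi} and its subspace considered by Michael \cite{Mi1}. The use of increasing cardinals in section \ref{systems} comes from the Sierpi\'nski--Kuratowski characterization of the cardinals $\omega_n$, see \cite{Ku}. The statement proved there is analogous to lower bounds on the number of rounds needed to reach agreement in distributed computing, cf.\ \cite{FL}.

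\section{Preliminaries}\label{prelim}

\subsection{Terminology and notation}
Spaces are Hausdorff, and mappings are continuous and onto. A space is {\em zero-dimensional} if it has a base of clopen sets; such a space is completely regular. A mapping is {\em perfect} if it is closed and has compact fibers, so every closed finite-to-one mapping is perfect.

For a mapping $f:X\to Y$ and $G\sub X$ we put
\[ f^{\#}[G]=\{y\in Y: f^{-1}(y)\sub G\}=Y\sm f[X\sm G].\]
This set is open whenever $f$ is closed and $G$ is open.

We write $[A]^{\le\kappa}$ for the family of subsets of $A$ of size at most $\kappa$. For $j\in\omega$ we put $A_j=\{0,1\}^j$. Thus $A_0$ has one element, and we identify $A_{j+1}$ with $\{0,1\}\times A_j$.

\subsection{Covers}
A refinement of a cover is understood to be a cover. By $\ord(x,\cV)$ we denote the number of members of $\cV$ containing $x$; for an indexed family we count the indices. A sequence $(\cV_n)_{n\in\omega}$ of open covers of $X$ is a {\em $\delta\theta$-sequence} if for every $x\in X$ there is $n$ with $\ord(x,\cV_n)\le\omega$. It {\em refines} $\cU$ if every $\cV_n$ does. It is immediate that a topological sum of $\delta\theta$-refinable spaces is $\delta\theta$-refinable.

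\subsection{$\Delta$-systems}\label{delta}
An indexed family $(s_t)_{t\in T}$ of finite sets is a {\em $\Delta$-system with root} $D$ if $s_t\cap s_{t'}=D$ whenever $t\ne t'$. By the $\Delta$-system lemma \cite[Theorem 9.18]{Je}, every family of finite sets indexed by an uncountable set becomes a $\Delta$-system after restricting to a suitable set of $\omega_1$ indices. In a $\Delta$-system the sets $s_t\sm D$ are pairwise disjoint, so a given countable set meets $s_t\sm D$ for only countably many $t$.

\section{Bounded fibers and locally finite sums}\label{positive}

The proposition below is elementary and may well be known. Its proof is needed for the sum theorem.

\begin{prp}\label{bounded}
Let $f:X\to Y$ be a closed finite-to-one mapping.
\begin{enumerate}[(a)]
\item If $X$ is $\delta\theta$-refinable and there is $k\in\omega$ such that all fibers of $f$ have at most $k$ points, then $Y$ is $\delta\theta$-refinable.
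\item If $X$ is meta-Lindel\"of, then so is $Y$.
\end{enumerate}
\end{prp}

Both parts are consequences of one lemma.

\begin{lem}\label{rounds}
Let $f:X\to Y$ be a closed finite-to-one mapping of a $\delta\theta$-refinable space, let $\cU$ be an open cover of $Y$, and let $k\ge1$. There is a countable collection $\fH_k$ of families of open subsets of $Y$ such that
\begin{enumerate}[(i)]
\item every $\cH\in\fH_k$ consists of subsets of members of $\cU$ and covers the set $\{y\in Y: |f^{-1}(y)|\le k\}$;
\item for every $y\in Y$ there is $\cH\in\fH_k$ with $\ord(y,\cH)\le\omega$.
\end{enumerate}
If $X$ is meta-Lindel\"of, then $\fH_k$ can be taken to consist of one family.
\end{lem}

\begin{proof}
By induction on $k$ we find a countable collection $\fG_k$ of indexed families $\cG=(G_U)_{U\in\cU}$ of open sets $G_U\sub f^{-1}[U]$ such that
\begin{enumerate}[(1)]
\item for every $\cG\in\fG_k$, each nonempty subset of a fiber having at most $k$ points is contained in some $G_U$;
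\item for every $x\in X$ there is $\cG\in\fG_k$ with $\ord(x,\cG)\le\omega$.
\end{enumerate}
The families $\{f^{\#}[G_U]:U\in\cU\}$, for $\cG\in\fG_k$, will then be as required. Indeed, (1) gives (i). The order of $f(x)$ in such a family is at most $\ord(x,\cG)$, so (2) gives (ii).

For $k=1$ take a $\delta\theta$-sequence $(\cV_n)_n$ refining $\{f^{-1}[U]:U\in\cU\}$. For $V\in\bigcup_n\cV_n$ choose $U_V\in\cU$ with $V\sub f^{-1}[U_V]$. Let the $n$-th member of $\fG_1$ consist of the sets $G_U=\bigcup\{V\in\cV_n:U_V=U\}$.

Suppose that $\fG_k$ is given, and fix $\cG\in\fG_k$. Consider $y\in Y$. For every nonempty $B\sub f^{-1}(y)$ with $|B|\le k$ choose $U_B\in\cU$ such that $B\sub G_{U_B}$. Let $\cU(y)$ be the finite family of these sets $U_B$; each of them contains $y$. For $x\in f^{-1}(y)$ let $O_x$ be the intersection of those $G_{U_B}$ for which $x\in B$. Then
\[ N(y)=f^{\#}\Big[\bigcup\{O_x: x\in f^{-1}(y)\}\Big]\cap\bigcap\cU(y)\]
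is an open neighborhood of $y$. If $y'\in N(y)$, then any $k$ points of $f^{-1}(y')$ are covered by at most $k$ of the sets $O_x$, and hence lie in a single $G_U$ with $U\in\cU(y)$.

Take a $\delta\theta$-sequence $(\cV_n)_n$ refining $\{f^{-1}[N(y)]:y\in Y\}$, and for $V\in\bigcup_n\cV_n$ choose $y_V$ with $V\sub f^{-1}[N(y_V)]$. Define $\cG^n=(G^n_U)_{U\in\cU}$ by
\[ G^n_U=G_U\cup\bigcup\{V\in\cV_n: U\in\cU(y_V)\}\sub f^{-1}[U].\]
Let $x_0,\ldots,x_k$ lie in one fiber, and pick $V\in\cV_n$ containing $x_0$. Then $f(x_0)\in N(y_V)$, so $x_1,\ldots,x_k\in G_U$ for some $U\in\cU(y_V)$. Hence $x_0,\ldots,x_k\in G^n_U$. Moreover, if $x$ has countable order in both $\cG$ and $\cV_n$, then it has countable order in $\cG^n$. Thus we can put $\fG_{k+1}=\{\cG^n:\cG\in\fG_k,\ n\in\omega\}$.

If $X$ is meta-Lindel\"of, we use constant $\delta\theta$-sequences throughout.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
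Let $\cU$ be an open cover of $Y$. In case (a), an enumeration of $\fH_k$ is a $\delta\theta$-sequence refining $\cU$. In case (b) we have $\fH_k=\{\cH_k\}$, and $\bigcup_{k\ge1}\cH_k$ is a point-countable open refinement of $\cU$.
\end{proof}

A locally finite closed cover gives rise to a closed finite-to-one mapping whose fibers may be arbitrarily large. In this case, however, the members of the cover can be treated one after another, and each of them has to be refined only once.

\begin{thm}\label{sum}
If a space $Y$ has a locally finite cover by closed $\delta\theta$-refinable subspaces, then $Y$ is $\delta\theta$-refinable.
\end{thm}

\begin{proof}
Enumerate the given cover without repetitions as $\{F_\alpha:\alpha<\lambda\}$, and let $\cU$ be an open cover of $Y$. For $y\in Y$ put $\Lambda(y)=\{\alpha:y\in F_\alpha\}$ and $k(y)=|\Lambda(y)|$.

By recursion on $\alpha$ we define families $\cG^{\alpha,n}=(G^{\alpha,n}_U)_{U\in\cU}$, $n\in\omega$, of relatively open subsets of $F_\alpha$, with $G^{\alpha,n}_U\sub U$, so that for every $y\in F_\alpha$
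\begin{enumerate}[(1)]
\item $\ord(y,\cG^{\alpha,n})\le\omega$ for some $n$;
\item for each $n\le k(y)$ there is $U\in\cU$ such that $y\in G^{\beta,n}_U$ for all $\beta\in\Lambda(y)$ with $\beta\le\alpha$.
\end{enumerate}

At stage $\alpha$ consider $y\in F_\alpha$. For $n\le k(y)$ choose $U_n(y)\in\cU$ containing $y$ such that $y\in G^{\beta,n}_{U_n(y)}$ for all $\beta\in\Lambda(y)\cap\alpha$. If $\Lambda(y)\cap\alpha$ is nonempty, this is possible by (2) applied at its largest element. For $n>k(y)$ put $U_n(y)=U_0(y)$. There is an open neighborhood $N(y)$ of $y$ in $Y$ such that
\begin{itemize}
\item[--] $N(y)\sub U_n(y)$ for every $n$;
\item[--] $N(y)\cap F_\beta=\emptyset$ for $\beta\notin\Lambda(y)$;
\item[--] $N(y)\cap F_\beta\sub G^{\beta,n}_{U_n(y)}$ for $\beta\in\Lambda(y)\cap\alpha$ and $n\le k(y)$.
\end{itemize}
Take a $\delta\theta$-sequence $(\cV_n)_n$ in $F_\alpha$ refining $\{N(y)\cap F_\alpha:y\in F_\alpha\}$. For each $V\in\bigcup_n\cV_n$ choose $y_V\in F_\alpha$ with $V\sub N(y_V)$, and put
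\[ G^{\alpha,n}_U=\bigcup\{V\in\cV_n:U_n(y_V)=U\}.\]
Then (1) holds. To check (2), let $n\le k(y)$ and $y\in V\in\cV_n$. We have $\Lambda(y)\sub\Lambda(y_V)$, so $n\le k(y_V)$, and $U=U_n(y_V)$ is as required. This completes the recursion.

By local finiteness, the sets
\[ H^n_U=Y\sm\bigcup_{\alpha<\lambda}\big(F_\alpha\sm G^{\alpha,n}_U\big)\]
are open. We have $H^n_U\cap F_\alpha\sub G^{\alpha,n}_U$ for every $\alpha$, so $H^n_U\sub U$. Put $\cH^n=\{H^n_U:U\in\cU\}$. By (1), every $y\in Y$ has countable order in some $\cH^n$. By (2) with $\alpha=\max\Lambda(y)$, the family $\cH^n$ covers all points $y$ with $k(y)\ge n$.

Now apply Lemma \ref{rounds} to the natural mapping $\bigoplus_\alpha F_\alpha\to Y$. It is closed, and its fiber over $y$ has $k(y)$ points. The countably many families
\[ \cH^n\cup\cH,\qquad n\in\omega,\ \cH\in\fH_{n+1},\]
are therefore open refinements of $\cU$. Given $y\in Y$, we can choose first $n$ and then $\cH\in\fH_{n+1}$ so that $y$ has countable order in $\cH^n\cup\cH$.
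\end{proof}

\section{Systems of point-finite covers}\label{systems}

In the proof of Lemma \ref{rounds} we used $k$ successive refinements to assign a common member of $\cU$ to $k$ points of a fiber. We now construct spaces $Z$ for which $j$ refinements, taken from a prescribed cofinal collection, cannot do this for the projection $Z\times A_j\to Z$.

We consider tuples $\bV=(\cV_a)_{a\in A_j}$ of covers of $Z$. Given a set $\fF$ of such tuples and $a\in A_j$, we write
\[ y\equiv_{\fF,a}y'\]
if, for every $\bV\in\fF$, the points $y$ and $y'$ belong to exactly the same members of $\cV_a$. This is an equivalence relation on $Z$.

\begin{dfn}\label{def_system}
Let $j\in\omega$ and let $\kappa$ be an infinite cardinal. A {\em $(j,\kappa)$-system} is a triple $(Z,\cR,\fA)$ with the following properties.
\begin{enumerate}[(S1)]
\item $Z$ is an infinite zero-dimensional space, and $\cR$ is a point-finite cover of $Z$ by nonempty clopen sets.
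\item $\fA$ is a set of tuples $(\cV_a)_{a\in A_j}$ of point-finite open covers of $Z$. For every open cover $\cU$ of $Z$ there is a tuple in $\fA$ all of whose terms refine $\cU$.
\item Suppose that $\fF\sub\fA$, $|\fF|\le j$, and that for each $a\in A_j$ a function $\Phi_a:Z\to[\cR]^{\le\kappa}$ is constant on the classes of $\equiv_{\fF,a}$. Then there is $y\in Z$ which belongs to no member of $\bigcap_{a\in A_j}\Phi_a(y)$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{existence}
A $(j,\kappa)$-system exists for every $j\in\omega$ and every infinite cardinal $\kappa$.
\end{thm}

\begin{proof}
We argue by induction on $j$, for all $\kappa$ simultaneously. For $j=0$ let $Z$ be a discrete space of size $\kappa^+$, let $\cR$ be its cover by singletons, and let $\fA$ consist of the one-term tuple $(\cR)$. In (S3) we have $\fF=\emptyset$, so the only function $\Phi_a$ is constant. Its value covers at most $\kappa$ points.

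For the step from $j$ to $j+1$, take a $(j,\kappa)$-system $(Z_0,\cR_0,\fA_0)$. Put $\kappa_1=\kappa\cdot|Z_0|$ and take a $(j,\kappa_1)$-system $(Z_1,\cR_1,\fA_1)$. Let $\nu=(|Z_0|+|Z_1|)^+$ and form the disjoint union
\[ Z=Z_0\cup Z_1\cup T,\quad\mbox{where } T=Z_0\times Z_1\times\nu.\]
For $i\in\{0,1\}$, an open set $O\sub Z_i$, a finite family $\cS\sub\cR_{1-i}$ and $\beta<\nu$, put
\[ B_i(O,\cS,\beta)=O\cup\big\{(y_0,y_1,\xi)\in T: y_i\in O,\ y_{1-i}\notin\textstyle\bigcup\cS,\ \xi\ge\beta\big\}.\]
The intersection of two such sets with the same $i$ is again of this form. The intersection of two such sets with different $i$ is contained in $T$. Hence these sets, together with the singletons of points of $T$, form a base of a topology on $Z$.

For $R\in\cR_i$ put $\widehat R=B_i(R,\emptyset,0)$, and let $\cR=\{\widehat R:R\in\cR_0\cup\cR_1\}$.
\medskip

\noindent{\sc Claim 1.} Condition (S1) holds.
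\medskip

Let $O$ be a clopen subset of $Z_i$ contained in some $R\in\cR_i$. Any set $B_i(O,\cS,\beta)$ is disjoint from the open sets
\[ B_i(Z_i\sm O,\emptyset,0)\quad\mbox{and}\quad B_{1-i}(Z_{1-i},\{R\},0),\]
and the remaining points of its complement are isolated. So $B_i(O,\cS,\beta)$ is clopen. A point $(y_0,y_1,\xi)\in T$ lies outside both sets $B_i(Z_i,\emptyset,\xi+1)$, so its singleton is clopen as well. These clopen sets form a base and separate points. Finally, $\cR$ is a clopen cover of $Z$, and it is point-finite because $\cR_0$ and $\cR_1$ are.
\medskip

A {\em code} is a quintuple $c=(\bV^0,\bV^1,S_0,S_1,\beta)$, where $\bV^i=(\cV^i_a)_{a\in A_j}\in\fA_i$, $\beta<\nu$, and $S_i$ assigns to each open set $V\sub Z_i$ a finite family $S_i(V)\sub\cR_{1-i}$. For a code $c$ and $(i,a)\in A_{j+1}$, let $\cV_{i,a}(c)$ consist of
\begin{enumerate}[(I)]
\item the sets $B_i(V,S_i(V),\beta+1)$ for $V\in\cV^i_a$;
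\item the sets $B_{1-i}(V,S_{1-i}(V),\beta)$ for $V\in\cV^{1-i}_a$;
\item the singletons of those points of $T$ which are not covered by the sets in (I) and (II).
\end{enumerate}
The difference between (I) and (II) is essential: points of $T$ with last coordinate $\beta$ lie in no set of type (I). Let $\fA$ be the set of all tuples $(\cV_{i,a}(c))_{(i,a)\in A_{j+1}}$ given by codes.
\medskip

\noindent{\sc Claim 2.} Condition (S2) holds.
\medskip

Each $\cV_{i,a}(c)$ is an open cover of $Z$. It is point-finite because $\cV^0_a$ and $\cV^1_a$ are.

Let $\cU$ be an open cover of $Z$. For $i\in\{0,1\}$ and $y\in Z_i$ choose a neighborhood $B_i(O_y,\cS_y,\beta_y)$ of $y$ contained in a member of $\cU$. By the choice of $\nu$, some $\beta<\nu$ exceeds all the $\beta_y$. Take $\bV^i\in\fA_i$ whose terms refine $\{O_y:y\in Z_i\}$. For $V\in\bigcup_a\cV^i_a$ pick $y\in Z_i$ with $V\sub O_y$ and put $S_i(V)=\cS_y$; for other $V$ put $S_i(V)=\emptyset$. All the covers given by this code refine $\cU$.
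\medskip

It remains to verify (S3). Let $\fF\sub\fA$ have at most $j+1$ elements, and let the functions $\Phi_{i,a}:Z\to[\cR]^{\le\kappa}$ be constant on the classes of $\equiv_{\fF,(i,a)}$. Enlarging $\fF$ preserves this assumption on the functions, so we may suppose that $\fF\ne\emptyset$. Choose one code for each member of $\fF$, and let $C$ be the set of these codes.

Let $\gamma$ be the largest of the ordinals $\beta$ occurring in the codes from $C$. For $i\in\{0,1\}$ let $\fF_i\sub\fA_i$ consist of the tuples $\bV^i$ occurring in those codes from $C$ for which $\beta<\gamma$. At least one code has $\beta=\gamma$, and therefore $|\fF_i|\le j$.

For $y\in Z_i$ let $\cS(y)$ be the union of all the families $S_i(V)$, where $(\bV^0,\bV^1,S_0,S_1,\beta)\in C$ and $y\in V\in\bigcup_a\cV^i_a$. By point-finiteness, $\cS(y)$ is a finite subfamily of $\cR_{1-i}$. Call a pair $(y_0,y_1)\in Z_0\times Z_1$ {\em free} if
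\[ y_1\notin\bigcup\cS(y_0)\quad\mbox{and}\quad y_0\notin\bigcup\cS(y_1).\]

\noindent{\sc Claim 3.} Let $(i,a)\in A_{j+1}$. If $(y_0,y_1)$ and $(y_0',y_1')$ are free pairs such that $y_{1-i}=y'_{1-i}$ and $y_i\equiv_{\fF_i,a}y_i'$, then
\[ (y_0,y_1,\gamma)\equiv_{\fF,(i,a)}(y_0',y_1',\gamma).\]

Fix a code $c=(\bV^0,\bV^1,S_0,S_1,\beta)\in C$ and put $t=(y_0,y_1,\gamma)$. Since the pair is free and $\beta\le\gamma$, the point $t$ lies in the set of type (II) determined by $V$ if and only if $y_{1-i}\in V$. In particular, $t$ lies in some set of type (II), and hence in no set of type (III). Likewise, $t$ lies in the set of type (I) determined by $V$ if and only if $y_i\in V$ and $\beta<\gamma$. The same description applies to $(y_0',y_1',\gamma)$. As $\beta<\gamma$ implies $\bV^i\in\fF_i$, the two points belong to the same members of $\cV_{i,a}(c)$. This proves Claim 3.
\medskip

For a free pair $(u,v)$ put
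\[ \vf_{i,a}(u,v)=\{R\in\cR_i:\widehat R\in\Phi_{i,a}(u,v,\gamma)\}.\]
This family has size at most $\kappa$. We shall choose a free pair $(y_0,y_1)$, beginning with its second coordinate.

For $a\in A_j$ and $y\in Z_1$ let
\[ \Psi^1_a(y)=\bigcup_{u\in Z_0}\cS(u)\ \cup\ \bigcup\{\vf_{1,a}(u,v):(u,v)\mbox{ is free},\ v\equiv_{\fF_1,a}y\}.\]
By Claim 3, each $u\in Z_0$ contributes at most one family to the second union. Hence $\Psi^1_a(y)$ is a subfamily of $\cR_1$ of size at most $\kappa_1$. By its definition, $\Psi^1_a$ is constant on the classes of $\equiv_{\fF_1,a}$. Condition (S3) for $Z_1$ gives a point $y_1$ which lies in no member of $\bigcap_a\Psi^1_a(y_1)$. In particular, $y_1\notin\bigcup\cS(u)$ for every $u\in Z_0$.

Next, for $a\in A_j$ and $y\in Z_0$ let
\[ \Psi^0_a(y)=\cS(y_1)\ \cup\ \bigcup\{\vf_{0,a}(u,y_1):(u,y_1)\mbox{ is free},\ u\equiv_{\fF_0,a}y\}.\]
By Claim 3, all the families in the last union are equal. Hence $\Psi^0_a(y)$ is a subfamily of $\cR_0$ of size at most $\kappa$. Condition (S3) for $Z_0$ gives a point $y_0$ which lies in no member of $\bigcap_a\Psi^0_a(y_0)$. In particular $y_0\notin\bigcup\cS(y_1)$, so the pair $(y_0,y_1)$ is free.

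Put $t=(y_0,y_1,\gamma)$, and suppose that $t\in\widehat R$, where $R\in\cR_i$. Then $y_i\in R$, so $R\notin\Psi^i_a(y_i)$ for some $a\in A_j$. Since $\vf_{i,a}(y_0,y_1)\sub\Psi^i_a(y_i)$, we get $\widehat R\notin\Phi_{i,a}(t)$. Thus $t$ lies in no member of $\bigcap_{i,a}\Phi_{i,a}(t)$, and (S3) holds.
\end{proof}

Condition (S3) will be used in the following form.

\begin{cor}\label{many}
Let $(Z,\cR,\fA)$ be a $(j,\omega)$-system, let $\fF\sub\fA$ have at most $j$ elements, and let $\cC\sub\cR$ be countable. Suppose that $r:Z\to\cR$ satisfies $y\in r(y)$ for all $y\in Z$. Then there are $a\in A_j$ and an uncountable set $L\sub Z\sm\bigcup\cC$ such that $r$ is injective on $L$ and $L$ is contained in one class of $\equiv_{\fF,a}$.
\end{cor}

\begin{proof}
Otherwise all the families
\[ \Phi_a(y)=\cC\cup\big\{r(y'):y'\in Z\sm\textstyle\bigcup\cC,\ y'\equiv_{\fF,a}y\big\}\]
are countable. Take $y$ as in (S3). Then $y\notin\bigcup\cC$, so $r(y)\in\Phi_a(y)$ for every $a$. This is impossible, since $y\in r(y)$.
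\end{proof}

\section{Closed finite-to-one images}\label{example}

This section is devoted to the solution of Problem \ref{problem}.

\begin{thm}\label{main}
There are zero-dimensional Hausdorff spaces $X$ and $Y$ and a closed finite-to-one mapping $f:X\to Y$ such that $X$ is $\delta\theta$-refinable and $Y$ is not.
\end{thm}

We first describe the spaces. By Theorem \ref{existence} we can fix, for each $j\in\omega$, a $(j,\omega)$-system $(Z_j,\cR_j,\fA_j)$, with the sets $Z_j$ pairwise disjoint. Put
\[ N=\bigoplus_{j\in\omega}Z_j,\qquad M=\bigoplus_{j\in\omega}(Z_j\times A_j),\qquad \cR=\bigcup_{j\in\omega}\cR_j,\]
where each $A_j$ is discrete. The projection $g:M\to N$ is closed and finite-to-one. Let $\cO$ be the family of all nonempty clopen subsets of $M$ which are contained in $g^{-1}[R]$ for some $R\in\cR$. This is a base of $M$.

Let $\Sigma=\omega_2\times\prod_j\fA_j$. The first factor only serves to make $|\Sigma|>\omega_1$. For $\sigma\in\Sigma$ write $\sigma(j)=(\cV^{\sigma,j}_a)_{a\in A_j}$ for its coordinate in $\fA_j$, and put
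\[ \cW_\sigma=\{V\times\{a\}: j\in\omega,\ a\in A_j,\ V\in\cV^{\sigma,j}_a\}.\]
By (S2), each $\cW_\sigma$ is a point-finite open cover of $M$, and every open cover of $M$ is refined by some $\cW_\sigma$.

Let $\Gamma$ be the disjoint union of $\cO$ and the set of all triples $(\sigma,n,W)$ with $\sigma\in\Sigma$, $n\in\omega$ and $W\in\cW_\sigma$. Let $I$ be the set of all $z\in[\Gamma]^{\le\omega_1}$ such that
\begin{equation}\label{def_I}
(\forall\sigma\in\Sigma)\ (\exists n\in\omega)\quad |\{W:(\sigma,n,W)\in z\}|\le\omega.
\end{equation}
The underlying set of $X$ is the disjoint union $M\cup I$. For $O\in\cO$ and $(\sigma,n,W)\in\Gamma$ put
\[ O^*=O\cup\{z\in I:O\in z\},\qquad W^{\sigma,n}=W\cup\{z\in I:(\sigma,n,W)\in z\}.\]
We give $X$ the topology generated by the sets $O^*$, $X\sm O^*$, $W^{\sigma,n}$ and the singletons of points of $I$. Then $M$ is a closed subspace of $X$, and it carries its original topology.

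Finally, let $Y=N\cup I$. Define $f:X\to Y$ to be $g$ on $M$ and the identity on $I$, and give $Y$ the quotient topology.

\begin{lem}\label{separation}
The spaces $X$ and $Y$ are Hausdorff and zero-dimensional, and the mapping $f$ is closed and finite-to-one.
\end{lem}

\begin{proof}
Let $z\in I$. Since $|z|\le\omega_1<|\Sigma|$, some $\sigma\in\Sigma$ occurs in no triple from $z$. The sets $W^{\sigma,0}$, $W\in\cW_\sigma$, cover $M$ and miss $z$. Hence $\{z\}$ is clopen in $X$, and so also in $Y$.

Suppose that $G\sub X$ is open, $O\in\cO$ and $O\sub G$. The set $O^*$ is clopen, and $O^*\sm G$ is open, being a subset of $I$. Therefore
\begin{equation}\label{clopen}
O^*\cap G\mbox{ is clopen in }X,\quad\mbox{and}\quad O^*\cap G\cap M=O.
\end{equation}
As $\cO$ is a base of $M$, it follows that the clopen subsets of $X$ form a base and separate points.

The fibers of $f$ are finite. If $F\sub X$ is closed, then so is
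\[ f^{-1}[f[F]]=F\cup g^{-1}[g[F\cap M]].\]
Thus $f$ is closed, and $Y$ is a $T_1$-space.

Let $H$ be an open neighborhood in $Y$ of a point $y\in N$. Choose $R\in\cR$ and a clopen subset $K$ of $N$ with $y\in K\sub H\cap R$. Apply \eqref{clopen} to $O=g^{-1}[K]$ and $G=f^{-1}[H]$. The resulting clopen set is a union of fibers of $f$, so its image is a clopen neighborhood of $y$ contained in $H$. Hence $Y$ is zero-dimensional and Hausdorff.
\end{proof}

\begin{lem}\label{X_good}
The space $X$ is $\delta\theta$-refinable.
\end{lem}

\begin{proof}
Let $\cU$ be an open cover of $X$. Choose $\sigma\in\Sigma$ such that each $W\in\cW_\sigma$ is contained in some $U_W\in\cU$. The families
\[ \cV_n=\{W^{\sigma,n}\cap U_W:W\in\cW_\sigma\}\cup\{\{z\}:z\in I\}\]
are open refinements of $\cU$. Every point of $M$ has finite order in each $\cV_n$. By \eqref{def_I}, every point of $I$ has countable order in some $\cV_n$.
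\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{separation} and \ref{X_good}, it remains to show that $Y$ is not $\delta\theta$-refinable. Let $\cG_m$, $m\in\omega$, be open refinements of the open cover $\{R\cup I:R\in\cR\}$ of $Y$. We shall find one point $z\in I$ which has uncountable order in every $\cG_m$.

For $G\in\bigcup_m\cG_m$ fix $R(G)\in\cR$ with $G\sub R(G)\cup I$. For $m\in\omega$ and $y\in N$ choose $G_m(y)\in\cG_m$ containing $y$, and put $r_m(y)=R(G_m(y))$. Then $y\in r_m(y)$. In particular, $r_m$ maps $Z_j$ into $\cR_j$.

For $x\in M$, the set $f^{-1}[G_m(g(x))]$ contains a finite intersection of subbasic neighborhoods of $x$. So there are finite sets $P_m(x)\sub\Gamma$ and $Q_m(x)\sub\cO$ such that
\begin{enumerate}[(a)]
\item $x\in O$ for $O\in P_m(x)\cap\cO$, and $x\notin O$ for $O\in Q_m(x)$;
\item $x\in W$ for $(\sigma,n,W)\in P_m(x)$;
\item if $z\in I$, $P_m(x)\sub z$ and $Q_m(x)\cap z=\emptyset$, then $z\in G_m(g(x))$.
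\end{enumerate}
Regard $\cO$ and $\Sigma$ as disjoint sets. Let $s_m(x)$ be the finite subset of $\cO\cup\Sigma$ given by
\[ s_m(x)=(P_m(x)\cap\cO)\cup Q_m(x)\cup\{\sigma:(\sigma,n,W)\in P_m(x)\mbox{ for some }n,W\}.\]

\noindent{\sc Claim 1.} For every $m\in\omega$ and every finite $E\sub\Sigma$ there are $k\in\omega$, a finite set $D$, and, for $\xi<\omega_1$, uncountable sets $L_\xi\sub M$ and finite sets $D_\xi$ such that
\begin{enumerate}[(1)]
\item $r_m\circ g$ is injective on $L_\xi$;
\item for each $\sigma\in E$, all points of $L_\xi$ belong to the same members of $\cW_\sigma$;
\item $(s_m(x))_{x\in L_\xi}$ is a $\Delta$-system with root $D_\xi$;
\item each $O\in D_\xi\cap\cO$ either contains $L_\xi$ or is disjoint from it;
\item $n<k$ whenever $x\in L_\xi$ and $(\sigma,n,W)\in P_m(x)$;
\item $(D_\xi)_{\xi<\omega_1}$ is a $\Delta$-system with root $D$;
\item each $O\in D\cap\cO$ is disjoint from every $L_\xi$.
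\end{enumerate}
\medskip

Put $j=|E|$ and $\fF=\{\sigma(j):\sigma\in E\}\sub\fA_j$. For $O\in\cO$ fix $R_O\in\cR$ with $O\sub g^{-1}[R_O]$. We define $L_\xi$ and $D_\xi$ by recursion. At stage $\xi$ apply Corollary \ref{many} to $\fF$, the function $r_m|Z_j$ and the countable family
\[ \cC=\cR_j\cap\{R_O: O\in D_\eta\cap\cO\mbox{ for some }\eta<\xi\}.\]
We obtain $a\in A_j$ and an uncountable set $L\sub Z_j$. The set $L\times\{a\}$ satisfies (1) and (2). It is also disjoint from every $O\in D_\eta\cap\cO$ with $\eta<\xi$, because either $R_O\in\cC$ or $R_O\cap Z_j=\emptyset$. By the $\Delta$-system lemma and the pigeonhole principle, it has an uncountable subset $L_\xi$ satisfying (3) and (4) with some $D_\xi$, and (5) with some $k_\xi$ in place of $k$.

Now pass to an uncountable set of indices $\xi$ on which $k_\xi$ is constant and the sets $D_\xi$ form a $\Delta$-system, with root $D$. If $\eta$ is the least of these indices, then $D\sub D_\eta$, so (7) holds for all the others. Discarding $\eta$ and renumbering, we obtain Claim 1.
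\medskip

We apply Claim 1 successively for $m=0,1,\ldots$, denoting the resulting objects by $k_m$, $D^m$, $L^m_\xi$ and $D^m_\xi$. At step $m$ we use the finite set
\[ E_m=\Sigma\cap\bigcup_{l<m}D^l.\]

The set $H=\bigcup_mD^m$ is countable. By (6) and the observation in subsection \ref{delta}, we can recursively choose indices $\xi(m)$ so that the sets
\[ T_m=D^m_{\xi(m)}\sm D^m,\qquad m\in\omega,\]
are pairwise disjoint and disjoint from $H$. Write $L^m=L^m_{\xi(m)}$.

Next, well-order $\omega\times\omega_1$ in type $\omega_1$. Using (3) in the same way, choose by recursion pairwise distinct points $x_{m,\alpha}\in L^m$ so that the sets
\[ T_{m,\alpha}=s_m(x_{m,\alpha})\sm D^m_{\xi(m)},\qquad m\in\omega,\ \alpha<\omega_1,\]
are pairwise disjoint and disjoint from $H\cup\bigcup_mT_m$. At each step only countably many points of $L^m$ are excluded. We now have
\begin{equation}\label{supports}
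s_m(x_{m,\alpha})=D^m\cup T_m\cup T_{m,\alpha},
\end{equation}
where $D^m\sub H$, and all the sets $H$, $T_m$, $T_{m,\alpha}$ are pairwise disjoint. Put
\[ z=\bigcup\{P_m(x_{m,\alpha}):m\in\omega,\ \alpha<\omega_1\}.\]

\noindent{\sc Claim 2.} $z\in I$.
\medskip

We have $|z|\le\omega_1$, so we only need to check \eqref{def_I}. Fix $\sigma\in\Sigma$. We may assume that it occurs in some triple from $z$.

If $\sigma\notin H$, then by \eqref{supports} there is just one $m$ such that $\sigma\in s_m(x_{m,\alpha})$ for some $\alpha$. By (5), $z$ contains no triple of the form $(\sigma,k_m,W)$.

If $\sigma\in H$, let $m$ be least with $\sigma\in D^m$. Suppose that $(\sigma,k_m,W)\in P_l(x_{l,\alpha})$. By \eqref{supports} we have $\sigma\in D^l$, so $l\ge m$. By (5) we have $l\ne m$. Thus $l>m$ and $\sigma\in E_l$. It follows from (b) and (2) that $L^l\sub W$. Since $\cW_\sigma$ is point-finite, for each $l$ there are only finitely many such $W$. Hence $z$ contains only countably many triples of the form $(\sigma,k_m,W)$.
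\medskip

\noindent{\sc Claim 3.} $Q_m(x_{m,\alpha})\cap z=\emptyset$ for all $m\in\omega$ and $\alpha<\omega_1$.
\medskip

Suppose that $O\in Q_m(x_{m,\alpha})\cap P_l(x_{l,\beta})$. By (a), $x_{l,\beta}\in O$ and $x_{m,\alpha}\notin O$, so $(l,\beta)\ne(m,\alpha)$. As $O$ meets $L^l$, condition (7) gives $O\notin D^l$. Hence $O\in T_l\cup T_{l,\beta}$. But $O$ also belongs to $s_m(x_{m,\alpha})$. By \eqref{supports}, this is possible only if $l=m$ and $O\in T_m$. Then $O$ is a member of $D^m_{\xi(m)}$ which contains one point of $L^m$ and misses another, contrary to (4).
\medskip

By Claims 2 and 3 and condition (c), we have $z\in G_m(g(x_{m,\alpha}))$ for all $m$ and $\alpha$. For a fixed $m$ these members of $\cG_m$ are pairwise distinct, because by (1) the sets
\[ R\big(G_m(g(x_{m,\alpha}))\big)=r_m(g(x_{m,\alpha})),\qquad\alpha<\omega_1,\]
are pairwise distinct. Therefore $\ord(z,\cG_m)\ge\omega_1$ for every $m$, and $Y$ is not $\delta\theta$-refinable.
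\end{proof}

\begin{rem}
The mapping $f$ is injective on the open discrete set $I$, and the complement $M$ of $I$ is metacompact. So $Y$, too, is the union of a closed metacompact subspace and a set of isolated points.

The construction in Theorem \ref{existence} increases cardinalities by finitely many successor steps at a time. We may therefore assume that $|Z_j|<\aleph_\omega$ for all $j$, and then $|X|\le2^{\aleph_\omega}$.
\end{rem}

By Proposition \ref{bounded}(b), the space $X$ is not meta-Lindel\"of, so Theorem \ref{main} says nothing about perfect images of meta-Lindel\"of spaces. Our argument also leaves the following case open.

\begin{prob}
Is every perfect image of a normal $\delta\theta$-refinable space $\delta\theta$-refinable?
\end{prob}

\begin{thebibliography}{WW}

\bibitem[Au]{Au} C.E.\ Aull, {\em A generalization of a theorem of Aquaro}, Bull.\ Austral.\ Math.\ Soc.\ 9 (1973), 105--108.

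\bibitem[Bi]{Bi} R.H.\ Bing, {\em Metrization of topological spaces}, Canad.\ J.\ Math.\ 3 (1951), 175--186.

\bibitem[Bu1]{Bu1} D.K.\ Burke, {\em On subparacompact spaces}, Proc.\ Amer.\ Math.\ Soc.\ 23 (1969), 655--663.

\bibitem[Bu2]{Bu2} D.K.\ Burke, {\em Closed mappings}, Surveys in General Topology (G.M.\ Reed, ed.), Academic Press, 1980, pp.\ 1--32.

\bibitem[Bu3]{Bu3} D.K.\ Burke, {\em Covering properties}, Handbook of Set-Theoretic Topology (K.\ Kunen and J.\ Vaughan, eds.), North-Holland, 1984, pp.\ 347--422.

\bibitem[Bu4]{Bu4} D.K.\ Burke, {\em Perfect images of spaces with a $\delta\theta$-base and weakly $\delta\theta$-refinable spaces}, Topology Appl.\ 18 (1984), 81--87.

\bibitem[FL]{FL} M.J.\ Fischer and N.A.\ Lynch, {\em A lower bound for the time to assure interactive consistency}, Inform.\ Process.\ Lett.\ 14 (1982), 183--186.

\bibitem[Gr]{Gr} G.\ Gruenhage, {\em Covering properties on $X^2\setminus\Delta$, W-sets, and compact subsets of $\Sigma$-products}, Topology Appl.\ 17 (1984), 287--304.

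\bibitem[Je]{Je} T.\ Jech, {\em Set Theory}, third edition, Springer, Berlin, 2003.

\bibitem[Ju]{Ju} H.J.K.\ Junnila, {\em On submetacompactness}, Topology Proc.\ 3 (1978), 375--405.

\bibitem[Ku]{Ku} K.\ Kuratowski, {\em Sur une caract\'erisation des alephs}, Fund.\ Math.\ 38 (1951), 14--17.

\bibitem[Mi1]{Mi1} E.\ Michael, {\em Point-finite and locally finite coverings}, Canad.\ J.\ Math.\ 7 (1955), 275--279.

\bibitem[Mi2]{Mi2} E.\ Michael, {\em Another note on paracompact spaces}, Proc.\ Amer.\ Math.\ Soc.\ 8 (1957), 822--828.

\bibitem[Wo]{Wo} J.M.\ Worrell, Jr., {\em The closed continuous images of metacompact topological spaces}, Portugal.\ Math.\ 25 (1966), 175--179.

\bibitem[WW]{WW} J.M.\ Worrell, Jr.\ and H.H.\ Wicke, {\em Characterizations of developable topological spaces}, Canad.\ J.\ Math.\ 17 (1965), 820--830.

\end{thebibliography}
\end{document}
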